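\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entropy and ancient solutions via Green's formula]
{An elementary proof of the entropy formula for time-dependent metrics,
and of the Liouville theorem for ancient solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guo, Philipowski and Thalmaier used stochastic analysis to compute two
derivatives of the heat kernel entropy of a solution of the heat equation
on an evolving manifold. They deduced that along a super Ricci flow, under
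two integral conditions, ancient solutions with sublinear entropy are
constant. We prove these results by applying one inequality, the sign of
the boundary term in Green's formula, to a function $F$ and to
$e^{-\eps F}$. No stochastic calculus, cut-off function or heat kernel
estimate is needed, and the metrics may be incomplete. Examples show that
the two conditions must be understood as space-time integrals, which is
how the original proof uses them.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected manifold $M$ without boundary, a smooth family
$(g(t))_{t\ge0}$ of Riemannian metrics on it, and a smooth positive
function $u$ on $[0,\infty)\times M$ with
\begin{equation}\label{heat}
  Lu=0,\qquad L:=\frac{\partial}{\partial t}+\Delta_{g(t)}.
\end{equation}
In the time variable $-t$ this says that $u$ is an ancient solution of
the heat equation, while the inequality
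\begin{equation}\label{super}
  \frac{\partial g}{\partial t}\le 2\Ric
\end{equation}
says that $g$ is a super Ricci flow.

Choose $x\in M$ and an exhaustion of $M$ by smooth relatively compact
domains $D_n\ni x$, with $D_n=M$ if $M$ is compact. Let $p_n\ge0$ be the
Dirichlet heat kernel of $D_n$:
\begin{equation}\label{kernel}
  \frac{\partial p_n}{\partial t}
  =\Delta_{g(t)}p_n-\frac12\Bigl(\tr\frac{\partial g}{\partial t}\Bigr)p_n,
  \qquad p_n|_{\partial D_n}=0,\qquad
  \lim_{t\downarrow0}p_n\vol_{g(t)}=\delta_x .
\end{equation}
Extended by zero, the $p_n$ increase to the heat kernel $p(t,x,\cdot)$
of $M$, which is positive for $t>0$. This is the usual construction of
$p$, see \cite[Theorem~24.40]{Chow}; in probabilistic terms $p$ is the
density of the diffusion generated by $\Delta_{g(t)}$. For a function $F$
of time and space we write $\mu_0(F):=F(0,x)$ and
\[
  \mu_t(F):=\int_M F(t,y)\,p(t,x,y)\vol_{g(t)}(dy),\qquad
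  I_T(F):=\int_0^T\mu_t(F)\,dt .
\]
As in \cite{GPT}, the standing assumption is that no mass is lost:
\begin{equation}\label{mass}
  \mu_t(1)=1\quad\text{for all }t>0.
\end{equation}

Guo, Philipowski and Thalmaier \cite{GPT} introduced the entropy
\[
  \Ent(t):=\mu_t(u\log u)
\]
and computed $\Ent'$ and $\Ent''$ under two integral conditions on $u$
\cite[Theorem~2.1]{GPT}. Their Liouville theorem
\cite[Theorem~4.1]{GPT} asserts that under these conditions and
\eqref{super}, only constants satisfy $\Ent(t)=o(t)$. The growth rate
cannot be improved, because $e^{y-t}$ on $\R$, with $x=0$, has entropy $t$.

Other results on ancient solutions require more of the geometry. For a
fixed complete metric with $\Ric\ge0$, Souplet and Zhang \cite{SZ} proved
a Liouville theorem under a pointwise growth condition, and Lin and Zhang
\cite{LZ} found a representation formula. Kunikawa and Sakurai \cite{KS}
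treated complete super Ricci flows under additional curvature
conditions. Goffi and Pediconi \cite{GP} recently used a duality method
for bounded solutions on closed manifolds.

In the generality of \cite{GPT}, the difficulty is to integrate by parts
against a kernel for which no estimates are available. It is overcome
there by means of Brownian motion for the evolving metric, its horizontal
lift and anti-development, It\^o's formula, and the $L^2$ criterion for a
stochastic integral to be a martingale. In this note we replace all of
these by the following observation. For $F\ge0$ the boundary term in
Green's formula on $D_n$ has a sign, and discarding it gives one half of
the identity
\[
  \mu_T(F)=F(0,x)+I_T(LF).
\]
The function $e^{-\eps F}=1-\eps F+\cdots$ is nonnegative too, and the
same inequality for this function gives the other half as
$\eps\downarrow0$. Thus the boundary term never has to be estimated.

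The one-sided inequality is classical, and bounded truncations are a
familiar device in potential theory. The closest analytic work known to
us is that of Huang and Peng on Perelman's entropy along complete Ricci
flows. They use a form of the same inequality \cite[Lemma~2.4]{HP1}, as
well as bounded regularizations. For integration by parts they take
quotients like $p_n/p$ as cut-off functions and prove an energy estimate
for them \cite[Lemma~3.2]{HP2}; no such step occurs below. The pointwise
identities of Lemma~\ref{pointwise} are known \cite{Hamilton,GPT} and are
proved again here. The passage from convexity to the Liouville theorem is
that of \cite{GPT}.

\begin{remark}\label{reading}
We take the two conditions of \cite{GPT} in the time-integrated form
\eqref{cond} below. This form is displayed in \cite[Remark~2.3]{GPT} and
is the one on which the proofs there rest. The statements in \cite{GPT}
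ask only that the spatial integrals be finite at each time, and that
remark asserts that \eqref{cond} follows. It does not, and under the
literal reading the Liouville theorem is false, even for complete metrics
(Examples~\ref{punctured} and~\ref{complete}). Similarly, the formulas
for $\Ent'$ and $\Ent''$ arise, there as here, by differentiating
integral identities, and exceptional times can occur
(Example~\ref{exceptional}). The examples play no part in the proofs.
\end{remark}

\section{Monotonicity and convexity from Green's formula}

This section contains the entropy formula. We abbreviate
\[
  q:=\frac{|\nabla u|^2}{u},\qquad
  Q:=u\Bigl(2|\nabla\nabla\log u|^2
  +\Bigl(2\Ric-\frac{\partial g}{\partial t}\Bigr)
  (\nabla\log u,\nabla\log u)\Bigr),
\]
and denote by $Q^\pm$ the positive and negative parts of $Q$.

\begin{theorem}\label{formula}
Let $T>0$, and let $u$ be a positive solution of \eqref{heat} with
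\begin{equation}\label{cond}
  I_T\bigl(|\nabla(u\log u)|^2\bigr)<\infty
  \qquad\text{and}\qquad
  I_T\bigl(|\nabla q|^2\bigr)<\infty .
\end{equation}
Then for every $t\in[0,T]$, the value $+\infty$ being allowed,
\begin{align}
  \Ent(t)&=\Ent(0)+I_t(q),\label{first}\\
  \mu_t(q)+I_t(Q^-)&=q(0,x)+I_t(Q^+).\label{second}
\end{align}
If $\Ent(T)<\infty$, it follows that $\Ent'(t)=\mu_t(q)$ almost
everywhere. If moreover $I_T(Q)$ is defined, that is, not of the form
$\infty-\infty$, then
\[
  \Ent'(t)=\mu_t(q)=q(0,x)+\int_0^t\mu_s(Q)\,ds
  \qquad\text{for every }t<T,
\]
so that $\Ent''(t)=\mu_t(Q)$ for almost every $t$ and wherever the right
side is continuous. In particular $\Ent$ is non-decreasing, and it is
convex under \eqref{super}.
\end{theorem}

The theorem combines an integral lemma with a pointwise one.

\begin{lemma}\label{green}
Let $F\ge0$ be smooth on $[0,T]\times M$, and write $LF=a-b$ with
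continuous $a,b\ge0$. Then
\begin{equation}\label{ineq}
  \mu_T(F)+I_T(b)\le F(0,x)+I_T(a)
\end{equation}
in $[0,\infty]$, with equality if $I_T(|\nabla F|^2)<\infty$.
\end{lemma}

\begin{proof}
As $p_n\ge0$ vanishes on $\partial D_n$, its outer normal derivative
satisfies $\partial_\nu p_n\le0$. The trace term in \eqref{kernel}
cancels the derivative of the volume element, so Green's formula for
$g(t)$ gives
\[
  \frac{d}{dt}\int_{D_n}Fp_n
  =\int_{D_n}(LF)\,p_n+\int_{\partial D_n}F\,\partial_\nu p_n
  \le\int_{D_n}(a-b)\,p_n .
\]
Integrate over $(0,T)$, move $b$ to the left and let $n\to\infty$. By
monotone convergence we obtain \eqref{ineq}.

For $\eps>0$ the function $v:=e^{-\eps F}$ satisfies $0<v\le1$ and
\[
  Lv=\bigl(\eps vb+\eps^2v|\nabla F|^2\bigr)-\eps va .
\]
Hence \eqref{ineq}, applied to $v$, yields
\[
  \mu_T(v)+\eps I_T(va)\le v(0,x)+\eps I_T(b)+\eps^2I_T(|\nabla F|^2).
\]
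Also $1\le\mu_T(v)+\eps\mu_T(F)$, by \eqref{mass} and $1\le v+\eps F$.
Therefore
\[
  \frac{1-e^{-\eps F(0,x)}}{\eps}+I_T\bigl(e^{-\eps F}a\bigr)
  \le\mu_T(F)+I_T(b)+\eps I_T(|\nabla F|^2).
\]
If the last integral is finite, let $\eps\downarrow0$. Monotone
convergence gives the reverse of \eqref{ineq}.
\end{proof}

\begin{lemma}\label{pointwise}
Every positive solution of \eqref{heat} satisfies $L(u\log u)=q$ and
$Lq=Q$.
\end{lemma}

\begin{proof}
Put $f:=\log u$. From $Lu=0$ we get $Lf=-|\nabla f|^2$ and, for any
smooth $w$,
\[
  L(uw)=u\bigl(Lw+2\langle\nabla f,\nabla w\rangle\bigr).
\]
The choice $w=f$ gives the first identity. For $w=|\nabla f|^2$ we have
$uw=q$ and
\begin{align*}
  \partial_tw&=2\langle\nabla f,\nabla\partial_tf\rangle
     -(\partial_tg)(\nabla f,\nabla f),\\
  \Delta w&=2\langle\nabla f,\nabla\Delta f\rangle
     +2|\nabla\nabla f|^2+2\Ric(\nabla f,\nabla f),
\end{align*}
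the second line being Bochner's formula. Since $Lf=-w$, their sum is
$Lw=-2\langle\nabla f,\nabla w\rangle+Q/u$, which gives the second
identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Lemma~\ref{green} on $[0,t]$, with $(F,a,b)=(1+u\log u,\,q,\,0)$ and with
$(F,a,b)=(q,Q^+,Q^-)$, gives \eqref{first} and \eqref{second}.

If $\Ent(T)<\infty$, then $t\mapsto\mu_t(q)$ is integrable on $[0,T]$ by
\eqref{first}, and is almost everywhere the derivative of $\Ent$. If in
addition one of $I_T(Q^\pm)$ is finite, then $I_T(Q^-)$ is finite by
\eqref{second}. Using \eqref{second} at times close to $T$ where
$\mu_t(q)<\infty$, we see that $I_t(Q^+)<\infty$ for all $t<T$. Thus
$\mu_t(q)=q(0,x)+I_t(Q)$ is continuous on $[0,T)$, and \eqref{first} can
be differentiated at every $t<T$. Finally, \eqref{super} implies
$Q^-=0$, so that $\mu_t(q)$ is non-decreasing and $\Ent$ is convex.
\end{proof}

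\section{Entropy and sublinear growth}

We turn to ancient solutions, and afterwards to the examples announced
in Remark~\ref{reading}.

\begin{theorem}\label{liouville}
Assume \eqref{super}, and let $u$ be a positive solution of \eqref{heat}
on $[0,\infty)\times M$ which satisfies \eqref{cond} for every $T>0$. If
$\liminf_{T\to\infty}\Ent(T)/T=0$, then $u$ is constant.
\end{theorem}

\begin{proof}
Since $Q\ge0$, \eqref{second} shows that $\mu_t(q)$ is non-decreasing.
By \eqref{first},
\[
  (T-t)\,\mu_t(q)\le\Ent(T)-\Ent(0),\qquad 0<t<T.
\]
Dividing by $T$ and taking the lower limit, we find $\mu_t(q)=0$ for all
$t>0$. As $p>0$, this means $\nabla u=0$, and then $\partial_tu=0$ by
\eqref{heat}.
\end{proof}

\begin{remark}
The theorem extends to solutions $u\ge0$, with the integrals in
\eqref{cond} taken over $\{u>0\}$. Indeed, \eqref{ineq} for $F=1-e^{-u}$
gives $I_T(e^{-u}|\nabla u|^2)\le1$, and $|\nabla u|\le|\nabla(u\log u)|$
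where $u\ge1$. Hence $I_T(|\nabla u|^2)<\infty$, and Lemma~\ref{green}
shows that $\mu_t(u)$ does not depend on $t$. If $u$ has a zero, it
vanishes at all later times by the strong maximum principle. Then
$\mu_t(u)=0$ for all $t$, so $u\equiv0$.
\end{remark}

\begin{example}\label{punctured}
On the flat manifold $M=\R^3\setminus\{0\}$ the heat kernel is the
Euclidean one, so \eqref{super} and \eqref{mass} hold. Put
\[
  u(t,y)=1+(1-t)^{-3/2}\exp\Bigl(-\frac{|y|^2}{4(1-t)}\Bigr)
  \quad\text{for }t<1,
\]
and $u=1$ for $t\ge1$. Because the origin is removed, $u$ is a smooth
solution of \eqref{heat}. At each fixed time $\nabla(u\log u)$ and
$\nabla q$ are bounded, so
\begin{equation}\label{slice}
  \mu_t\bigl(|\nabla(u\log u)|^2\bigr)+\mu_t\bigl(|\nabla q|^2\bigr)<\infty
  \quad\text{for every }t>0.
\end{equation}
Yet $u$ is not constant, and $\Ent$ is positive for $t<1$ and zero for
$t\ge1$. So \eqref{slice} cannot replace \eqref{cond} in either theorem.
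\end{example}

\begin{example}\label{complete}
The same can happen for complete metrics. Let $\eta$ be smooth and
non-decreasing, with $\eta(r)=1/4$ for $r\le0$ and $\eta(r)=r$ for
$r\ge1/2$. On $M=\R$ set
\[
  \rho=\sqrt{1+y^2},\qquad
  \alpha=\frac{\eta\bigl((1-t)\rho\bigr)}{\rho},\qquad
  g(t)=\alpha^2dy^2 .
\]
Then \eqref{super} holds as $\partial_t\alpha\le0$, and each $g(t)$ is
complete as $\alpha\ge1/(4\rho)$. These two properties imply \eqref{mass}
by \cite[Theorem~1]{KP}.

Let $\phi=1/(1-t)$, and define the smooth function $W$ by $W=e^{y-\phi}$
for $t<1$ and $W=0$ for $t\ge1$. For $t<1$,
\[
  LW=\bigl(\alpha^{-2}(1-\partial_y\log\alpha)-\phi^2\bigr)W .
\]
Where $\rho>\phi/2$ we have $\alpha=1/\phi$ and $LW=0$. Elsewhere
$\alpha^{-2}\le4\phi^2$ and $W\le e^{-\phi/2}$, while
$\partial_y\log\alpha$ is bounded. Thus $|LW|\le C$ everywhere. Solve
$Lz=-LW$ on $[0,2]\times[-n,n]$ with zero terminal and boundary values.
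By the maximum principle the solutions satisfy $|z|\le C(1-t)^+$, and by
interior estimates a subsequence converges to a smooth solution $z$ on
$[0,2]\times\R$, which we extend by zero to $t>2$.

Now $u=1+C+W+z\ge1$ solves \eqref{heat}. It is unbounded for $t<1$ and
constant for $t\ge1$, so its entropy is eventually constant. On each
compact subinterval of $[0,1)$ the metric equals $(1-t)^2dy^2$ outside a
compact set. Hence at each time $t<1$ the derivatives of $z$ are bounded
and $p$ has Gaussian tails. The integrands in \eqref{slice} grow at most
exponentially, and so \eqref{slice} holds.
\end{example}

\begin{example}\label{exceptional}
Even if the integrands in \eqref{cond} are bounded, $\Ent''$ need not
exist at every time. Let $h$ be the hyperbolic metric on the unit disc,
and let $g(t)=h/\lambda(t,\cdot)$, where $1\le\lambda\le2$ and
$\lambda=1$ for $t\le1$. Then $\Delta_{g(t)}=\lambda\Delta_h$ generates a
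bounded time change of hyperbolic Brownian motion, so \eqref{mass} holds.
The function $u=2+y_1$ solves \eqref{heat}, and $q=\lambda q_0$ with
$q_0=(1-|y|^2)^2/(4u)$.

Take isometric copies $\chi_n$ of one bump function $0\le\chi\le1$, with
disjoint supports. Put $c_n=\mu_1(\chi_nq_0)\in(0,1)$ and
$t_n=1+c_n/n$. Choose $\lambda=1+\sum_n\theta_n(t)\chi_n$, where
$\theta_n$ is smooth and non-decreasing, equal to $0$ for $t\le1$ and to
$1$ for $t\ge t_n$. Then $u$, $q$, $|\nabla(u\log u)|$, $|\nabla q|$ and
$Q^-$ are bounded, so $\Ent'(t)=\mu_t(q)$ for all $t$. The functions
$F_n=(1+\chi_n)q_0$ satisfy $|\nabla F_n|+|LF_n|\le C$ uniformly in $n$,
and Lemma~\ref{green} gives
\[
  \Ent'(t_n)\ge\mu_{t_n}(F_n)\ge\mu_1(F_n)-C(t_n-1)
  =\Ent'(1)+(n-C)(t_n-1).
\]
Hence $\Ent'$ is not differentiable at $t=1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Chow}
B.~Chow et al., \emph{The Ricci flow: techniques and applications.
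Part III: Geometric-analytic aspects}, Math. Surveys Monogr. 163,
Amer. Math. Soc., 2010.

\bibitem{GP}
A.~Goffi and F.~Pediconi, \emph{Regularizing estimates for positive
solutions of the heat equation under geometric flows}, arXiv:2608.16743.

\bibitem{GPT}
H.~Guo, R.~Philipowski and A.~Thalmaier, \emph{An entropy formula for the
heat equation on manifolds with time-dependent metric, application to
ancient solutions}, Potential Anal. \textbf{42} (2015), 483--497.
Statements and numbering are quoted from arXiv:1305.0463.

\bibitem{Hamilton}
R.~S.~Hamilton, \emph{A matrix Harnack estimate for the heat equation},
Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem{HP1}
S.~Huang and Z.~Peng, \emph{Pseudolocality and strong uniqueness for
complete Ricci flows}, arXiv:2610.18364.

\bibitem{HP2}
S.~Huang and Z.~Peng, \emph{Local entropy and pseudolocality for complete
Ricci flows}, arXiv:2612.05623.

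\bibitem{KS}
K.~Kunikawa and Y.~Sakurai, \emph{Liouville theorem for heat equation
along ancient super Ricci flow via reduced geometry}, arXiv:2005.04882.

\bibitem{KP}
K.~Kuwada and R.~Philipowski, \emph{Non-explosion of diffusion processes
on manifolds with time-dependent metric}, Math. Z. \textbf{268} (2011),
979--991.

\bibitem{LZ}
F.~Lin and Q.~S.~Zhang, \emph{On ancient solutions of the heat equation},
arXiv:1712.04091.

\bibitem{SZ}
P.~Souplet and Q.~S.~Zhang, \emph{Sharp gradient estimate and Yau's
Liouville theorem for the heat equation on noncompact manifolds},
Bull. London Math. Soc. \textbf{38} (2006), 1045--1053.

\end{thebibliography}

\end{document}
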